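# Homogenisation of reaction-driven free boundaries without a shape constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiedemann and Peter homogenised a reaction–diffusion problem around evolving grains that are forced to remain balls. We remove this constraint. Each point of the pore wall moves with the local reaction rate, and no surface tension is added. For smooth locally periodic geometries with connected pore space, the free boundary problem has a unique classical solution, for small $\varepsilon$, on every compact time interval on which the two-scale level-set model is regular. The concentration converges uniformly with the optimal rate $\varepsilon$, and the walls are located up to $O(\varepsilon^2)$. In the geometry of Wiedemann and Peter, with merely measurable limiting radii, we prove existence on any finite time interval and convergence to their effective system. We also obtain the optimal rate for their constrained model.

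## 1. Introduction

### 1.1 The problem

Let $N\ge2$. A solute diffuses in a pore space $\Omega_\varepsilon(t)$ with wall $\Gamma_\varepsilon(t)$. Let $\nu$ be the unit normal pointing into the pore space, $V$ the velocity of the wall in direction $\nu$, and $c$ the density of the solid. With the diffusivity scaled to $1$, the free boundary problem is

$$
\begin{aligned}
\partial_tu_\varepsilon-\Delta u_\varepsilon&=g(t,x)&&\text{in }\Omega_\varepsilon(t),\\
\partial_\nu u_\varepsilon=(c-u_\varepsilon)V,\qquad V&=\varepsilon f(x,x/\varepsilon,\nu,u_\varepsilon)&&\text{on }\Gamma_\varepsilon(t).
\end{aligned}\tag{P}
$$

Here $f$ and $g$ are smooth, and $f$ is $\mathbb Z^N$-periodic in its second argument. There is no flux through the outer boundary, if there is one.

Wiedemann and Peter [WP] take the solid in the $k$-th $\varepsilon$-cell to be a ball of radius $\varepsilon r_k(t)$ about the cell centre $x_k$. They keep it a ball by averaging the reaction rate over its surface $\Gamma_k$:

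$$
\partial_\nu u_\varepsilon+Vu_\varepsilon=\varepsilon cF(u_\varepsilon,r_k),\qquad V=\varepsilon\dot r_k,\qquad \dot r_k=\frac1{|\Gamma_k|}\int_{\Gamma_k}F(u_\varepsilon,r_k).\tag{S}
$$

The function $F$ is bounded and Lipschitz, and for some $0<r_-<r_+<\frac12$,

$$F(\cdot,r)\ge0\ \text{ for }r\le r_-,\qquad F(\cdot,r)\le0\ \text{ for }r\ge r_+.\tag{1}$$

Their main theorem is convergence, without a rate, to

$$\partial_t\big(\theta(r)(u-c)\big)-\operatorname{div}(A(r)\nabla u)=\theta(r)g,\qquad\partial_tr=F(u,r),\tag{2}$$

where $\theta$ is the porosity and $A$ the effective diffusivity.

### 1.2 Previous results

- Gahn and Pop [GP] treated a similar spherical model independently. Stokes flow was added in [GPPW].
- Eden and Muntean [EM] allow other shapes, but each inclusion still has a single height parameter.
- Eden and Höfer [EH] prove sharp rates for dilute balls, whose volume fraction vanishes. In their setting, which includes flow, they call the problem without averaging "currently out of reach".
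- Eden [E2] homogenised a membrane problem with true shape changes. The proof relies on surface tension. It is local in time, is restricted to small deformations of isolated inclusions, and gives subsequential convergence.
- For the pointwise law in (P), van Noorden [vN] derived a two-scale level-set model by formal expansion. Its local solvability is studied in [GKR].

To my knowledge, neither an $\varepsilon$-independent existence time nor a homogenisation theorem was known for (P), and no rate was known for (S).

### 1.3 Results

Fix $\alpha\in(0,1)$. We use the fast variables $z=x/\varepsilon$ and $\tau=t/\varepsilon^2$. The norm $\|\cdot\|_{j+\alpha}$ is the $C^{j+\alpha}$ norm in $z$. Constants $C$ do not depend on $\varepsilon$.

A solution of (P) is *classical* if $\Omega_\varepsilon(t)=\{\rho(t,\cdot)>0\}$ for some $\rho\in C^{1+\alpha/2,2+\alpha}$ with $\nabla\rho\neq0$ on $\{\rho=0\}$, and $u_\varepsilon$ is $C^{1+\alpha/2,2+\alpha}$ up to the wall and up to $t=0$. The wall must avoid the outer boundary, where the no-flux condition is understood weakly. Initial data are *compatible* if $\partial_\nu u^0_\varepsilon=\varepsilon(c-u_\varepsilon^0)f$ on $\Gamma_\varepsilon(0)$. This is necessary for a classical solution.

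Let $\mathbb T=\mathbb R^N/\mathbb Z^N$, let $\mathbb M$ be a flat torus with integer side lengths, and let $1/\varepsilon\in\mathbb N$. Given $\phi$ on $[0,T]\times\mathbb M\times\mathbb T$, put $Y(t,x)=\{y:\phi(t,x,y)>0\}$. Let $\chi_j$ be the periodic mean-zero function for which $y_j+\chi_j$ is harmonic in $Y(t,x)$ with zero Neumann data. Set

$$\theta=|Y|,\qquad A_{ij}=\int_Y(\delta_{ij}+\partial_{y_i}\chi_j),\qquad u_1=\sum_j\chi_j\,\partial_{x_j}u .$$

The level-set model for $u(t,x)$ and $\phi(t,x,y)$ is

$$
\begin{aligned}
\partial_t(\theta(u-c))-\operatorname{div}(A\nabla u)&=\theta g,\\
\partial_t\phi+f\big(x,y,\nabla_y\phi/|\nabla_y\phi|,u\big)\,|\nabla_y\phi|&=0\quad\text{on }\{\phi=0\}.
\end{aligned}\tag{L}
$$

A solution is *regular* if $u$ and $\phi$ are smooth, $\nabla_y\phi\ne0$ on $\{\phi=0\}$, and every set $\{y\in\mathbb R^N:\phi(0,x,y)>0\}$ is nonempty and connected. The solid may be connected too, and the deformation need not be small.

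**Theorem 1 (general geometry).** *Let $(u,\phi)$ be a regular solution of (L) on $[0,T]$. Let $\Sigma=\{z:\phi(0,\varepsilon z,z)=0\}$, with unit normal $n$ pointing towards $\phi>0$. Take compatible initial data with wall $\{\varepsilon(z+h^0(z)n(z)):z\in\Sigma\}$, the pore space lying on the side of $n$, and*

$$\|h^0\|_{2+\alpha}+\|(u^0_\varepsilon-u(0))(\varepsilon\,\cdot)\|_{2+\alpha}\le K\varepsilon.$$

*For small $\varepsilon$, problem (P) has a unique classical solution on $[0,T]$. With norms taken over the space-time pore region,*

$$\|u_\varepsilon-u\|_{L^\infty}+\|\nabla u_\varepsilon-\nabla u-(\nabla_yu_1)(t,x,x/\varepsilon)\|_{L^2}\le C\varepsilon.\tag{3}$$

*Moreover, $|\nabla u_\varepsilon|\le C$ and*

$$\operatorname{dist}_{\rm Hausdorff}\big(\Gamma_\varepsilon(t),\{x:\phi(t,x,x/\varepsilon)=0\}\big)\le C\varepsilon^2.\tag{4}$$

*If $\nabla_yu_1\not\equiv0$, the rate in (3) is optimal:*

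$$\|u_\varepsilon-u\|_{L^1}\ge\varepsilon/C.\tag{5}$$

In (3), $u_1$ is extended smoothly across $\{\phi=0\}$. For isolated grains, $\nabla_yu_1\not\equiv0$ whenever $\nabla u\not\equiv0$.

Such initial data always exist. Take $h^0=0$ and $u_\varepsilon^0(\varepsilon z)=u(0,\varepsilon z)+\varepsilon s(z)\beta(z)$. Here $s$ is a cut-off signed distance to $\Sigma$, and $\beta=(c-u)f-n\cdot\nabla u$ is extended constantly along normals.

The next statement supplies regular solutions; compare [GKR]. From now on $F$ is smooth, bounded and Lipschitz.

**Proposition 2.** *Let $[r_-,r_+]$ be any interval and let $d\in C^\infty(\mathbb M\times\mathbb T)$. Assume that $|\nabla_yd|=1$ wherever $d$ lies in a neighbourhood of this interval, and that each $\{y\in\mathbb R^N:d(x,y)>r_-\}$ is nonempty and connected. Let $f=F(u,d(x,y))$. For smooth data $u^0,r^0$ with $r_-\le r^0\le r_+$, (L) has a unique regular solution of the form $\phi=d-r(t,x)$ with $\partial_tr=F(u,r)$. It exists until $r$ leaves $[r_-,r_+]$, and for all time if (1) holds.*

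For van Noorden's law $f=F(u)$, take $r^0=0$ and let $d$ be the signed distance to an arbitrary smooth initial wall, smoothed away from the relevant range. Theorem 1 then applies as long as the displacement $r$ stays within the inner and outer reach of the initial walls.

In the next two theorems we assume (1) with $0<r_-<r_+<\frac12$. We let $f=F(u,d(y))$, where $d$ is the distance to the cell centre, smoothed radially away from the shell $r_-\le d\le r_+$.

**Theorem 3 (the setting of [WP] without averaging).** *Let $T<\infty$, and let $\Omega$ be a bounded Lipschitz domain made of whole $\varepsilon$-cells. Let the initial grains be balls with arbitrary radii $r_k^0\in[r_-,r_+]$, whose step functions converge in $L^2(\Omega)$ to $r^0$. Let $u_\varepsilon^0$ be compatible and uniformly bounded, with*

$$\|\nabla_z[u^0_\varepsilon(\varepsilon z)]\|_{1+\alpha}\to0,\qquad \mathbf 1_{\Omega_\varepsilon(0)}u_\varepsilon^0\rightharpoonup\theta(r^0)u^0 .$$

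*For small $\varepsilon$, (P) has a unique classical solution on $[0,T]$. The rescaled grains are radial graphs $r_k(t)+h$ with $\sup_t\|h(t)\|_{2+\alpha}\to0$. Along a subsequence, an extension of $u_\varepsilon$ and the step functions $(r_k)$ converge in $L^2((0,T)\times\Omega)$ to a weak no-flux solution of (2) with data $(u^0,r^0)$.*

Every $u^0\in L^\infty(\Omega)$ can occur: mollify it at scale $\sqrt\varepsilon$ and correct it as above.

**Theorem 4 (optimal rate for the model of [WP]).** *Let $\Omega$ be a box with integer vertices. Suppose that $g,u^0,r^0$ are smooth after even reflection across its faces, and let $(u,r)$ be the smooth solution of (2). Suppose that $r^0,r_k(0)\in[r_-,r_+]$ and*

$$|r_k(0)-r^0(x_k)|+\|u_\varepsilon^0-u^0\|_{L^\infty}\le K\varepsilon.$$

*For every $T$ and small $\varepsilon$, the weak solution with wall law (S) satisfies (3) and $|r_k(t)-r(t,x_k)|\le C\varepsilon$. It satisfies (5) if $\nabla u\not\equiv0$.*

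We need more regularity of $F$, $g$ and the initial concentration than [WP]. We do not treat flow or topological changes.

**Method.** We use Hanzawa's transformation [H]. As in the local theory at a fixed scale [FH], we split (P) into a first-order equation for the wall and a linear parabolic problem. Prescribed normal velocities were homogenised in [E1].

The wall equation gains no derivatives, so the concentration must be controlled in $C^{2+\alpha}$ in every cell. Schauder estimates at the pore scale reduce this to a uniform bound on the error. A macroscopic estimate bounds that error by the error of the wall, measured only in $L^{N+3}$ in time. This gain in time closes a fixed-point argument on all of $[0,T]$.

## 2. Estimates near a reference motion

Let $Z$ be $\mathbb M/\varepsilon$ or $\Omega/\varepsilon$. Let $P\subset Z$ be a reference pore space with wall $\Sigma$ and inward normal $n$, and put $O=\varepsilon P$. Assume, uniformly in $\varepsilon$:

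- **(R1)** $\Sigma$ is a closed hypersurface with a collar of fixed width in $Z$, on which all derivatives of the signed distance are bounded.
- **(R2)** The maps $\Phi_t$ are diffeomorphisms of $Z$, equal to the identity near $\partial Z$. The functions $D\Phi$, $(D\Phi)^{-1}$, $\partial_t\Phi$ and all their $z$-derivatives are bounded and Lipschitz in $\tau$.
- **(R3)** There is an extension operator from $O$ to $\varepsilon Z$ that is bounded in both $L^2$ and $H^1$.

By (R1) and scaling,

$$\varepsilon\int_{\varepsilon\Sigma}|\xi|\le C\|\xi\|_{W^{1,1}(O)}.\tag{6}$$

For a function $k$ on $\Sigma$, solve Laplace's equation in each half of the collar, with data $k$ on $\Sigma$ and $0$ on the other boundary. Multiply by a cutoff supported in the collar and equal to $1$ near $\Sigma$, and call the result $\mathcal Ek$. By the maximum principle and Schauder theory, $\mathcal E$ is uniformly bounded in $C^0$, $C^{1+\alpha}$ and $C^{2+\alpha}$ on each side of $\Sigma$. It also maps $H^{1/2}(\Sigma)$ to $H^1(P)$ and $H^{-1/2}(\Sigma)$ to $L^2(P)$ [LM, Ch. 2].

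For a height $h$ on $[0,T]\times\Sigma$, define

$$X(t,z)=\Phi_t\big(z+\mathcal E(hn)(t,z)\big),\qquad\Xi(t,x)=\varepsilon X(t,x/\varepsilon).$$

Call $h$ *admissible* if $\|h(t)\|_{2+\alpha}\le\delta_0$ and $\|\partial_th(t)\|_{1+\alpha}$ is at most a fixed constant, equal to $1$ unless stated otherwise. For small $\delta_0$, $X(t,\cdot)$ is uniformly bi-Lipschitz, and $C^{2+\alpha}$ on $\overline P$.

The wall of $\Xi(t,O)$ has normal $\mathcal N=\mathcal N(t,z,h,\nabla_\Sigma h)$ and normal velocity $V=\varepsilon\mathcal V$, where

$$\mathcal V=\partial_t\Phi\cdot\mathcal N+(D\Phi\,n\cdot\mathcal N)\,\partial_th,\qquad D\Phi\,n\cdot\mathcal N\ge1/C.\tag{7}$$

The derivatives of $\Phi$ are evaluated at $z+hn$. Put

$$G=(DX)^{-1},\qquad J=\det DX,\qquad a=JGG^{\top},\qquad b=\varepsilon JG\,\partial_tX.$$

Then $J,J^{-1},\partial_tJ,a,b$ are bounded, and $a$ is uniformly elliptic.

Suppose that $\partial_tw-\Delta w=g_1$ in $\Xi(t,O)$ and $\partial_\nu w+Vw=\varepsilon g_2$ on its wall. Denote composition with $\Xi$ by a hat, and the surface Jacobian by $j$. The transport theorem gives, for $\xi\in H^1(O)$,

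$$\langle\partial_t(J\hat w),\xi\rangle+\int_O(a\nabla\hat w+b\hat w)\cdot\nabla\xi=\int_OJ\hat g_1\xi-\varepsilon\int_{\varepsilon\Sigma}j\hat g_2\xi.\tag{8}$$

Fix $m=N+3$.

**Lemma 5 (uniform bound).** *Let $h$ be admissible and $q\in L^2(H^1(O))\cap C(L^2(O))$. Suppose that the left side of (8), with $q$ in place of $\hat w$, is bounded in modulus by $\kappa(t)\|\xi\|_{W^{1,1}(O)}$. Then, for $t\le T$,*

$$\|q\|_{L^\infty((0,t)\times O)}+\|\nabla q\|_{L^2((0,t)\times O)}\le C\big(\|q(0)\|_\infty+\|\kappa\|_{L^m(0,t)}\big).$$

*Proof.* Testing with $q$ gives the gradient bound. For the other bound we use De Giorgi–Stampacchia truncation. Let $\ell_0>\|q(0)\|_\infty$, $\ell\in[\ell_0,2\ell_0]$ and $q_\ell=(q-\ell)_+$. Let $\mu(\ell)$ be the measure of $\{q>\ell\}$ in $(0,t)\times O$. We have

$$\langle\partial_t(Jq),q_\ell\rangle=\frac12\frac d{dt}\int Jq_\ell^2+\int\partial_tJ\,\big(\tfrac12q_\ell^2+\ell q_\ell\big).$$

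The inequalities of Young, Gronwall and Hölder yield

$$\sup_{s\le t}\|q_\ell\|_2^2+\int_0^t\|\nabla q_\ell\|_2^2\le C\iint_{\{q>\ell\}}(\kappa+\ell)^2\le C\Lambda^2\mu(\ell)^{1-2/m},$$

where $\Lambda=\|\kappa\|_{L^m(0,t)}+2\ell_0t^{1/m}$. By (R3) and the parabolic Sobolev inequality, the left side controls $\|q_\ell\|^2_{L^\sigma}$ for $\sigma=2(N+2)/N$. With $\ell_i=(2-2^{-i})\ell_0$, we obtain

$$\mu(\ell_{i+1})\le(C2^i\Lambda/\ell_0)^\sigma\mu(\ell_i)^\beta,\qquad\beta=\tfrac\sigma2\big(1-\tfrac2m\big)>1.$$

Since $\mu(\ell_0)\le C$, there is a fixed $\gamma>0$ such that $\Lambda\le\gamma\ell_0$ implies $\mu(2\ell_0)=0$. This condition holds if $4t^{1/m}\le\gamma$ and $\ell_0\ge2\|\kappa\|_{L^m(0,t)}/\gamma$. Apply the same argument to $-q$, and repeat on a fixed finite number of time intervals. ∎

**Lemma 6 (motion of the wall).** *Let $H(t,z,h,p,e)$ be defined for $z\in\Sigma$ and $(h,p,e)$ in a fixed neighbourhood of $0$. Assume that $H$ and all its derivatives in $(z,h,p,e)$ are continuous and bounded uniformly in $\varepsilon$. There are $\eta_0>0$ and $C$ with the following property. Let $e(t,z)$ be continuous, let $\eta\le\eta_0$ be nondecreasing, and suppose*

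$$\|h^0\|_{2+\alpha}+\|H(t,\cdot,0,0,0)\|_{2+\alpha}+\|e(t)\|_{2+\alpha}\le\eta(t).$$

*Then $\partial_th=H(t,z,h,\nabla_\Sigma h,e)$, $h(0)=h^0$, has a unique solution on $[0,T]$ with*

$$\|h(t)\|_{2+\alpha}+\|\partial_th(t)\|_{1+\alpha}\le C\eta(t).$$

*Proof.* First let $e$ and $h^0$ be smooth in $z$. Characteristics give a solution, smooth in $z$, which continues as long as its $C^2$ norm stays below a small fixed number.

Let $D_1,\dots,D_N$ be the components of $\nabla_\Sigma$. These are tangent vector fields, and their commutators are combinations of them with uniformly smooth coefficients. Put $L=\partial_t-\sum_lH_{p_l}D_l$. Then

$$Lh=H-H_p\cdot\nabla_\Sigma h,\qquad LD_ih=D_i^zH+H_hD_ih+H_eD_ie+\sum_lH_{p_l}[D_i,D_l]h,$$

where $D_i^z$ acts on the explicit $z$-dependence. Furthermore,

$$LD_kD_ih=D_k(LD_ih)+\sum_l\big(D_k(H_{p_l})D_l+H_{p_l}[D_k,D_l]\big)D_ih .$$

No third derivative of $h$ occurs on the right. Hence $Q=(h,Dh,D^2h)$ satisfies $LQ=B(t,z,Q,e,De,D^2e)$, where $B$ has uniformly bounded derivatives in all variables but $t$ for small arguments. At zero arguments, $B$ consists of $H(t,z,0,0,0)$ and its first two tangential derivatives.

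While $\|Q\|_\alpha$ is small, we therefore have $\|LQ\|_\alpha\le C(\eta+\|Q\|_\alpha)$, and the flow of $L$ is uniformly bi-Lipschitz. Integration along this flow gives

$$\|Q(t)\|_\alpha\le C\eta(t)+C\int_0^t\|Q(s)\|_\alpha\,ds.$$

For small $\eta_0$, Gronwall's inequality and continuation give the solution on $[0,T]$ and the bound for $h$. The equation then bounds $\partial_th$.

For general data, mollify in $z$ and use Arzelà–Ascoli. The difference of two solutions solves a homogeneous linear transport equation with Lipschitz coefficients, so it vanishes. ∎

Consider now the linear problem in a given moving domain:

$$\partial_t\tilde u-\Delta\tilde u=g\ \text{ in }\Xi(t,O),\qquad\partial_\nu\tilde u=(c-\tilde u)V\ \text{ on the wall}.\tag{9}$$

**Lemma 7 (pore-scale regularity).** *Let $h$ be admissible. Assume, uniformly in $\varepsilon$, that $\partial_th$ is Lipschitz in $\tau$ and that $\mathcal V$ is bounded in $C^{(1+\alpha)/2,1+\alpha}$ in $(\tau,z)$. For $C^{2+\alpha}$ initial data satisfying the wall condition, (9) has a unique solution, classical away from the outer boundary.*

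*Let $U(t,x)$ be smooth and put $\tilde e=(\tilde u-U)(t,\varepsilon X)$. Let $B\Subset B'\Subset Z$ be concentric balls of fixed radii, and let $\tau_0\ge1$. The $C^{1+\alpha/2,2+\alpha}$ norm of $\tilde e$ on $[\tau_0-1,\tau_0]\times(\overline P\cap B)$ is at most*

$$C\Big(\varepsilon+\sup_{[(\tau_0-2)_+,\tau_0]\times(P\cap B')}|\tilde e|+\|\tilde e(0)\|_{C^{2+\alpha}(P\cap B')}\Big).$$

*The last term can be omitted if $\tau_0>2$.*

*Proof.* In fast variables,

$$
\begin{aligned}
\partial_\tau\tilde e-J^{-1}\operatorname{div}(a\nabla\tilde e)-\varepsilon^2G\partial_tX\cdot\nabla\tilde e&=\varepsilon^2(g-\partial_tU+\Delta_x U)&&\text{in }P,\\
G\mathcal N\cdot\nabla\tilde e+\varepsilon^2\mathcal V\tilde e&=-\varepsilon\mathcal N\cdot\nabla_xU+\varepsilon^2\mathcal V(c-U)&&\text{on }\Sigma.
\end{aligned}
$$

The matrix $DX$ is bounded in $C^{1+\alpha}$ and Lipschitz in $t$ with values in $C^\alpha$. By interpolation, $D^2X$ is $\alpha$-Hölder in $t$. So the interior coefficients are bounded in $C^{\alpha/2,\alpha}$, and the boundary coefficients in $C^{(1+\alpha)/2,1+\alpha}$. The right sides are $O(\varepsilon)$ in these norms.

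The problem is uniformly parabolic and uniformly oblique. The assertion is therefore the classical solvability theorem and local Schauder estimate for oblique derivative problems [LSU, Ch. IV, Theorems 5.3 and 10.1]. If $\partial Z\ne\emptyset$, take the unique weak solution of (8). Interior regularity and a cutoff near $\Sigma$ reduce the claim to the same theorems. ∎

**Lemma 8 (uniqueness).** *A classical solution of (P) given by an admissible height $h_1$ with $\|h_1\|_{2+\alpha}\le\delta_0/2$ is the only classical solution with its initial data.*

*Proof.* Constants may depend on $\varepsilon$ here, and we identify $O$ with $P$ by scaling. Suppose a second solution agrees with the first up to time $t_0$. By the implicit function theorem, for slightly longer it is given by a height $h_2$ that is bounded in $C^{2+\alpha}$ and close to $h_1$ in $C^2$.

Let $w_i=(u_i-c)\circ\Xi_i$, $w=w_1-w_2$ and $\bar h=h_1-h_2$. By (7) and the wall law,

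$$\partial_t\bar h=\beta\cdot\nabla_\Sigma\bar h+\beta_0\bar h+\beta_1w,$$

with coefficients bounded and Lipschitz in space. Lipschitz multipliers and bi-Lipschitz changes of variables are bounded on $H^{1/2}(\Sigma)$. Hence

$$\|\bar h(t)\|_{H^{1/2}}\le C\int_{t_0}^t\|w\|_{H^1},\qquad\|\partial_t\bar h\|_{H^{-1/2}}\le CS,\qquad S:=\|\bar h\|_{H^{1/2}}+\|w\|_{L^2(\Sigma)}.$$

The mapping properties of $\mathcal E$ give $\|X_1-X_2\|_{H^1}+\|\partial_t(X_1-X_2)\|_{L^2}\le CS$. Thus the differences of $J_i$, $a_i$, $b_i$ and $g\circ\Xi_i$ are at most $CS$ in $L^2$. They are supported in the collar, where $\partial_tw_2$ and $\nabla w_2$ are bounded.

The non-conservative form of (8) is

$$\int J_i\partial_tw_i\,\xi+a_i\nabla w_i\cdot\nabla\xi-(b_i\cdot\nabla w_i)\xi=\int J_i(g\circ\Xi_i)\xi+\int_\Sigma j_iV_iw_i\xi.$$

By the wall law, $j_iV_iw_i$ is a smooth function of $(z,h_i,\nabla_\Sigma h_i,w_i)$. Its difference is therefore at most $CS$ in $H^{-1/2}(\Sigma)$.

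Subtract the two equations, test with $w$, and use $\|w\|_{L^2(\Sigma)}\le\delta\|\nabla w\|_2+C_\delta\|w\|_2$. This gives

$$\frac d{dt}\int J_1w^2+\frac1C\|w\|_{H^1}^2\le C\|w\|_2^2+C\int_{t_0}^t\|w\|_{H^1}^2 .$$

By Gronwall's inequality, $w=0$ and $\bar h=0$ for some time after $t_0$. So the solutions agree throughout. ∎

## 3. Proof of Theorem 1

### Step 1. The reference motion

Put $\psi(t,z)=\phi(t,\varepsilon z,z)$ and $P=\{\psi(0,\cdot)>0\}$. All derivatives of $\psi$ are bounded. For small $\varepsilon$ and some fixed $c_0>0$, we have $|\nabla\psi|\ge c_0$ on $\{|\psi|\le c_0\}$. This gives (R1).

Let $\zeta\in C_c^\infty(-c_0,c_0)$ equal $1$ near $0$, and let $\Phi_t$ be the flow of $-\zeta(\psi)\,\partial_t\psi\,\nabla\psi/|\nabla\psi|^2$. Then (R2) holds, and

$$\psi(t,\Phi_tz)=\psi(0,z)\ \text{ near }\Sigma,\qquad\Phi_t(P)=\{\psi(t,\cdot)>0\}.\tag{10}$$

The same flow for fixed $x$ shows that every $Y(t,x)$ is connected.

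Property (R3) is a locally periodic version of the extension theorem of [ACDP]. Let $P_x=\{y\in\mathbb R^N:\phi(0,x,y)>0\}$. This set is smooth and connected. So $P_x\cap(-4,4)^N$ lies in a connected finite union of balls and boundary charts of $P_x$, on which Poincaré's inequality holds.

Let $k\in\mathbb Z^N$, with $\varepsilon k$ close to $x$ and $\varepsilon$ small. On any fixed ball, $P-k$ is then the image of $P_x$ under a diffeomorphism $C^1$-close to the identity. By compactness of $\mathbb M$, there are fixed $R$ and $C$ with

$$\int_{P\cap(k+(-3,3)^N)}|v-v_k|^2\le C\int_{P\cap B_R(k)}|\nabla v|^2 .$$

Here $v_k$ is the mean of $v$ over $P\cap(k+(-1,1)^N)$, a set whose measure is bounded below. The multilinear interpolant $\bar v$ of the values $v_k$ therefore satisfies

$$\|\bar v\|_{L^2(Z)}\le C\|v\|_{L^2(P)},\qquad\|\nabla\bar v\|_{L^2(Z)}+\|v-\bar v\|_{L^2(P)}\le C\|\nabla v\|_{L^2(P)}.$$

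Let $E_0$ be cut-off reflection across $\Sigma$, and put $Ev=\bar v+E_0(v-\bar v)$. Then $\|Ev\|_2\le C\|v\|_2$ and $\|\nabla Ev\|_2\le C\|\nabla v\|_2$. Both bounds are scale invariant, which proves (R3).

### Step 2. An approximate solution

This step follows the formal expansion of [vN]. Put $\sigma_0=\nabla_xu+\nabla_yu_1$. We seek $u_2$ such that $\sigma_1=\nabla_xu_1+\nabla_yu_2$ satisfies

$$\operatorname{div}_y\sigma_1=\partial_tu-\operatorname{div}_x\sigma_0-g\ \text{ in }Y,\qquad\sigma_1\cdot\nabla_y\phi=(u-c)\partial_t\phi-\sigma_0\cdot\nabla_x\phi\ \text{ on }\partial Y.$$

This Neumann problem is solvable exactly when

$$\int_Y(\partial_tu-\operatorname{div}_x\sigma_0-g)+\int_{\partial Y}\frac{(u-c)\partial_t\phi-\sigma_0\cdot\nabla_x\phi}{|\nabla_y\phi|}=0.$$

For a parameter $s$ we have $\partial_s\int_Yv=\int_Y\partial_sv+\int_{\partial Y}v\,\partial_s\phi/|\nabla_y\phi|$. Since $\int_Y\sigma_0=A\nabla u$, the condition is the first equation of (L).

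Normalise $u_2$ to have mean zero. Locally in $(t,x)$, the cell problems pull back to a fixed smooth domain. So $u_1$ and $u_2$ are smooth on $\{\phi\ge0\}$, and we extend them smoothly. Set

$$W=u-c+(\varepsilon u_1+\varepsilon^2u_2)(t,x,x/\varepsilon).$$

On the reference wall, $\nu=\omega/|\omega|$ and $V=-\varepsilon\partial_t\phi/|\omega|$, where $\omega=\nabla_y\phi+\varepsilon\nabla_x\phi$. Also $\nabla W=\sigma_0+\varepsilon\sigma_1+\varepsilon^2\nabla_xu_2$. The cell problems give, uniformly on $\varepsilon\Phi_t(P)$ and on its wall respectively,

$$\partial_tW-\Delta W=g+O(\varepsilon),\qquad\partial_\nu W+VW=O(\varepsilon^2).\tag{11}$$

### Step 3. Stability under changes of the geometry

**Lemma 9.** *Let $h$ be admissible. Let $\tilde u$ be a weak solution of $\partial_t\tilde u-\Delta\tilde u=g$ in $\Xi(t,O)$, with $\partial_\nu\tilde u+V(\tilde u-c)=\varepsilon g_2$ on the wall and $|\tilde u(0)-u(0)|\le K\varepsilon$. Put*

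$$\kappa(t)=\|h(t)\|_{1+\alpha}+\|\partial_th(t)\|_{1+\alpha}+\|g_2(t)\|_\infty.$$

*Over the pore region up to time $t$,*

$$\|\tilde u-u\|_{L^\infty}+\|\nabla\tilde u-\sigma_0(\cdot,x,x/\varepsilon)\|_{L^2}\le C\big(\varepsilon+\|\kappa\|_{L^m(0,t)}\big).$$

*Proof.* Let $\Xi_0,J_0,a_0,b_0$ correspond to $h=0$. Put $\hat W=W\circ\Xi_0$ and $q=(\tilde u-c)\circ\Xi-\hat W$. Subtract the two identities (8), and use (11) and (6). The left side of (8) for $q$ equals

$$\int_O\big[J\,g\circ\Xi-J_0\,g\circ\Xi_0-\partial_t((J-J_0)\hat W)\big]\xi-\int_O\big[(a-a_0)\nabla\hat W+(b-b_0)\hat W\big]\cdot\nabla\xi,$$

up to an error at most $C\varepsilon\|\xi\|_{W^{1,1}}$. The functions $\hat W,\partial_t\hat W,\nabla\hat W$ are bounded, and

$$\varepsilon^{-1}|\Xi-\Xi_0|+|D\Xi-D\Xi_0|+|J-J_0|+|\partial_t(J-J_0)|+|a-a_0|+|b-b_0|\le C\kappa.$$

Lemma 5 therefore applies with $C(\varepsilon+\kappa)$ in place of $\kappa$. Finally, $(\tilde u-u)\circ\Xi=q+O(\varepsilon)$. Since $|D^2W|\le C/\varepsilon$, we also have $|(\nabla\tilde u-\sigma_0)\circ\Xi|\le C(|\nabla q|+\varepsilon+\kappa)$. ∎

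### Step 4. The fixed point

We take $e=(u_\varepsilon-u)(t,\varepsilon X)$ as the unknown. By (7), the wall law reads $\partial_th=H(t,z,h,\nabla_\Sigma h,e)$ with

$$H=\frac{f\big(\varepsilon X,X,\mathcal N,u(t,\varepsilon X)+e\big)-\partial_t\Phi\cdot\mathcal N}{D\Phi\,n\cdot\mathcal N},\qquad X=\Phi_t(z+hn).$$

All derivatives of $H$ are uniformly bounded. At $(h,p,e)=0$, the numerator is

$$f(x,y,\omega/|\omega|,u)+\partial_t\phi/|\omega|,\qquad\text{evaluated at }(x,y)=(\varepsilon\Phi_tz,\Phi_tz).$$

Before evaluation, this is a smooth function on $\{\phi=0\}\times[0,\varepsilon_0]$. By (L) it vanishes at $\varepsilon=0$, so it is $\varepsilon$ times a smooth function. Hence $\|H(t,\cdot,0,0,0)\|_{2+\alpha}\le C\varepsilon$.

Let $|||e|||_t$ be the $C^{1+\alpha/2,2+\alpha}$ norm in $(\tau,z)$ on $[0,t/\varepsilon^2]\times\overline P$. The initial data determine $e^0$, and $\|e^0\|_{2+\alpha}\le C\varepsilon$. For $M,\lambda\ge1$, put

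$$\eta(t)=M\varepsilon\exp(\lambda\max\{t,\varepsilon^2\}),\qquad\mathcal K=\{e:\ e(0)=e^0,\ |||e|||_t\le\eta(t)\text{ for }0<t\le T\}.$$

The set $\mathcal K$ is convex and compact in the uniform norm. For large $M$ it contains the time-independent function $e^0$.

Suppose $\eta(T)$ is below a small fixed number. For $e\in\mathcal K$, Lemma 6 gives an admissible $h$ with

$$\|h(t)\|_{2+\alpha}+\|\partial_th(t)\|_{1+\alpha}\le C\eta(t).\tag{12}$$

The identities $\partial_th=H$ and $\mathcal V=f(\varepsilon X,X,\mathcal N,u+e)$ show that the regularity hypotheses of Lemma 7 hold. Since $e(0)=e^0$, the datum $u_\varepsilon^0$ satisfies the wall condition in (9). Let $\tilde u$ solve (9) with this datum, and put $\tilde e=(\tilde u-u)(t,\varepsilon X)$.

For $t\ge\varepsilon^2$, Lemmas 7 and 9 and (12) give

$$|||\tilde e|||_t\le C_*\big(\varepsilon+\|\eta\|_{L^m(0,t)}\big)\le C_*\varepsilon+C_*(\varepsilon^2+\lambda^{-1})^{1/m}\eta(t).$$

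The constant $C_*$ is independent of $M$ and $\lambda$, because only the smallness of $\eta(T)$ was used. Choose $M\ge2C_*$. Then choose $\lambda$ with $C_*(2/\lambda)^{1/m}\le\frac12$. Finally, take $\varepsilon$ so small that $\varepsilon^2\le1/\lambda$ and $\eta(T)$ is as small as required.

Then $|||\tilde e|||_t\le\eta(t)$ for $t\ge\varepsilon^2$. The same bound holds for smaller $t$, since $\eta$ is constant there. Thus $\tilde e\in\mathcal K$.

The map $e\mapsto\tilde e$ is continuous. Indeed, let $e_i\to e$ uniformly in $\mathcal K$. The bounds above allow passage to the limit, along subsequences, in the wall equation and in (9). Both problems have unique solutions, so $\tilde e_i\to\tilde e$.

Schauder's fixed-point theorem now gives a classical solution of (P), which is unique by Lemma 8. Since $\eta\le C\varepsilon$, Lemma 9 gives (3), and (12) gives (4). The bound $|\nabla_ze|\le C\varepsilon$ gives $|\nabla u_\varepsilon|\le C$.

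### Step 5. Optimality

Choose a smooth vector field $\Psi(t,x,y)$, compactly supported in $\{\phi>0\}$, with $\iiint\Psi\cdot\nabla_yu_1=1$. For small $\varepsilon$, the field $\Psi_\varepsilon=\Psi(t,x,x/\varepsilon)$ is supported in the pore region. By (3) and periodic averaging,

$$1+o(1)=\iint\nabla(u_\varepsilon-u)\cdot\Psi_\varepsilon=-\iint(u_\varepsilon-u)\operatorname{div}\Psi_\varepsilon\le\frac C\varepsilon\|u_\varepsilon-u\|_{L^1}.$$

This proves (5) and completes the proof of Theorem 1. ∎

## 4. Proofs of Proposition 2 and Theorem 4

### Proof of Proposition 2

For $\phi=d-r$, we must solve (2) with smooth coefficients $\theta(x,r)>0$ and $A(x,r)$. The matrix $A$ is symmetric and positive definite. Indeed, $A\xi\cdot\xi=\int_Y|\nabla_y(\xi\cdot(y+\chi))|^2$, and $\xi\cdot(y+\chi)$ cannot be constant on a connected periodic set unless $\xi=0$.

Truncate the argument $r$ of $\theta$ and $A$ smoothly outside a neighbourhood of $[r_-,r_+]$. It suffices to solve the truncated system on every $[0,T]$. Under (1), the equation for $r$ preserves $[r_-,r_+]$.

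Given $\bar w\in C^{(1+\alpha)/2,1+\alpha}([0,T]\times\mathbb M)$, solve $\partial_tr=F(\bar w+c,r)$. Then solve the linear parabolic equation in (2) for $w=u-c$. By Schauder theory, this map is continuous and compact. By Schaefer's theorem, it suffices to bound, uniformly in $\vartheta\in[0,1]$, the solutions of

$$\partial_tw-\mathsf a:D^2w=\mathsf b\cdot\nabla w+\gamma w+\vartheta g,\qquad\partial_tr=F(w+c,r),$$

with $w(0)=\vartheta(u^0-c)$ and $r(0)=r^0$. Here $\mathsf a=A/\theta$, $|\mathsf b|\le C(1+|\nabla r|)$, and $\gamma=-\theta_rF/\theta$ is bounded. The maximum principle gives $|w|\le C$.

Suppose $w$ has been bounded in $C^{1+\alpha/2,2+\alpha}$ up to time $t_0$. Constants $C'$ may depend on that bound, while constants $C$ may not. On $[t_0,t_0+s]$,

$$|\mathsf a(t)-\mathsf a(t_0)|\le Cs,\qquad|\nabla r(t)|\le C'+C\int_{t_0}^t|\nabla w|.$$

Fix $p$ with $1-(N+2)/p>\alpha$. Freeze $\mathsf a(t_0)$ on small balls, using a partition of unity with $\sum\zeta_i^p=1$. The size of the balls affects only lower-order terms. For $s$ below a threshold independent of $t_0$, the constant-coefficient $L^p$ estimate gives, on this time interval,

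$$\|\partial_tw\|_p+\|D^2w\|_p\le C\|\mathsf b\cdot\nabla w\|_p+C'(1+\|\nabla w\|_p)\le Cs\|\nabla w\|_{2p}^2+C'(1+\|\nabla w\|_p).$$

By Gagliardo–Nirenberg, $\|\nabla w\|_{2p}^2\le C\|w\|_\infty\|D^2w\|_p$. So the quadratic term is absorbed for a fixed small $s$, and the last term is absorbed by interpolation.

Parabolic embedding now bounds $\nabla w$, and hence $\nabla r$, in $C^{\alpha/2,\alpha}$. Schauder theory extends the $C^{1+\alpha/2,2+\alpha}$ bound to $t_0+s$. Finitely many steps reach $T$.

The function $r$ is as regular as $w$, so repeated Schauder estimates give smoothness. For two smooth solutions, the $L^2$ energy estimate for the differences of $w$ and $r$ and Gronwall's inequality give uniqueness. ∎

### Proof of Theorem 4

Reflect evenly to a torus. Proposition 2 gives a global regular solution $\phi=d(y)-r(t,x)$, which is even by uniqueness. Use the reference motion of Section 3, and put

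$$\rho_k=r_k-r(\cdot,x_k),\qquad\rho=\max_k|\rho_k|,\qquad E(t)=\|u_\varepsilon(t)-u(t)\|_\infty.$$

By (10), the $k$-th sphere is represented by the height $h$ that solves

$$\psi(0,z+hn)=\rho_k(t)+\big[r(t,x_k)-r(t,\varepsilon\Phi_t(z+hn))\big].$$

The bracket is $O(\varepsilon)$ with all its derivatives. Work on the maximal interval on which $\rho$ stays below a small fixed number. There the implicit function theorem gives

$$\|h\|_{2+\alpha}\le C(\rho+\varepsilon),\qquad\|\partial_th\|_{1+\alpha}\le C\big(\max_k|\dot\rho_k|+\varepsilon\big).$$

The law (S) has the form required in Lemma 9, with $g_2=c\,(F(u_\varepsilon,r_k)-\dot r_k)$. Since $F$ is bounded and Lipschitz,

$$|\dot\rho_k|+|g_2|\le C\min\{1,E+\rho+\varepsilon\}.$$

Thus $h$ is admissible, with a larger fixed bound on $\partial_th$. Lemma 9 shows first that $E$ is bounded, and then that

$$E(t)+\rho(t)\le C\big(\varepsilon+\|E+\rho\|_{L^m(0,t)}\big).$$

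Gronwall's inequality for the $m$-th power gives $E+\rho\le C\varepsilon$. For small $\varepsilon$, the maximal interval is therefore $[0,T]$. Lemma 9 gives the rest of (3), and Step 5 gives (5). ∎

## 5. Proof of Theorem 3

Here the limit need not be smooth. We replace the expansion by a compactness and Liouville argument, in the spirit of [AL].

### Step 1. The map

Let $\Sigma$ be the union of the spheres $\Sigma_k$ of radius $r_-$ about the cell centres of $Z=\Omega/\varepsilon$, and let $P$ be their exterior in $Z$. Then (R1) holds, and (R3) follows by extension in each cell.

Let $v^0$ be the initial wall concentration, pulled back radially to $\Sigma$. Let $[v]$ be the $C^{1+\alpha/2,2+\alpha}$ norm in $(\tau,z)$ without the term $\sup|v|$, maximised over the spheres and over unit intervals in $\tau$. Put

$$\mathcal K=\{v\in C([0,T]\times\Sigma):\ v(0)=v^0,\ |v|\le M,\ [v]\le\eta_1\}.$$

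For $v\in\mathcal K$, let $v_k(t)$ be its mean over $\Sigma_k$, and solve $\dot r_k=F(v_k,r_k)$ with $r_k(0)=r_k^0$. By (1), $r_k\in[r_-,r_+]$.

Fix a smooth radial vector field, compactly supported in the cell, that equals the outward unit field near the shell $r_-\le d\le r_+$. In cell $k$, let $\Phi_t$ be its flow for time $r_k(t)-r_-$. Then (R2) holds with constants independent of $M$ and of $\eta_1\le1$.

With $e=v-v_k$, the wall law is $\partial_th=H$, $h(0)=0$, where

$$H=F(v_k+e,r_k+h)\Big(1+\frac{r_-^2|\nabla_\Sigma h|^2}{(r_k+h)^2}\Big)^{1/2}-F(v_k,r_k).$$

Here $H(t,z,0,0,0)=0$. If $\eta_1$ is small, depending on $M$, Lemma 6 gives an admissible $h$ with

$$\|h\|_{2+\alpha}+\|\partial_th\|_{1+\alpha}\le C_M[v].\tag{13}$$

Solve (9) with datum $u^0_\varepsilon$, and put $\tilde v=\tilde u(t,\varepsilon X)$. By (8) and Lemma 5, $|\tilde v|$ is bounded independently of $M$ and $\varepsilon$. Take $M$ to be this bound, and then fix $\eta_1$.

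### Step 2. The oscillation vanishes in every cell

We claim that

$$\sup_{v\in\mathcal K}[\tilde v]\to0\qquad\text{as }\varepsilon\to0.\tag{14}$$

Otherwise there are $\varepsilon_i\to0$, inputs $v_i$, cells, and times $\tau_i\ge1$ such that the seminorm of $\tilde v_i$ on the sphere in that cell, over $[\tau_i-1,\tau_i]$, stays bounded below. Translate the cell and the time $\tau_i$ to the origin.

Along a subsequence, the translated domains $Z$ are eventually constant on each bounded set, because they are unions of unit cells. Their limit $Z_\infty$ is $\mathbb R^N$ or a Lipschitz epigraph, because $\Omega$ is Lipschitz. Let $P_\infty$ be $Z_\infty$ with the balls removed.

In fast variables, $w_i=\tilde v_i-c$ solves

$$\partial_\tau(Jw_i)-\operatorname{div}(a\nabla w_i+\varepsilon_ibw_i)=\varepsilon_i^2J\hat g$$

with the natural boundary condition. The coefficients $J$ and $a$ are uniformly Lipschitz, and their $\tau$-derivatives are $O(\varepsilon_i^2)$. Along a further subsequence, they converge locally uniformly to time-independent $J_\infty$ and $a_\infty$.

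The functions $w_i$ are bounded. By Caccioppoli's inequality, a subsequence converges weakly, locally in $L^2(H^1)$, to a bounded solution of

$$J_\infty\partial_\tau w=\operatorname{div}(a_\infty\nabla w)\quad\text{in }P_\infty,$$

with the natural boundary condition. We may assume that $\tau_i$ converges in $[1,\infty]$. If the limit is infinite, $w$ is defined for all $\tau<0$. If it is finite, the initial value of $w$ is constant, by the assumption on $\nabla_zu^0_\varepsilon$. Extending by that constant, we again obtain a solution for all $\tau<0$.

We use Sturm's theorem [St]. For a strongly local regular Dirichlet form whose intrinsic metric is complete and induces the topology, volume doubling and the weak Poincaré inequality imply the scale-invariant parabolic Harnack inequality.

Apply this to $\int a_\infty\nabla w\cdot\nabla w$ on $L^2(\overline{P_\infty},J_\infty dz)$, with domain $H^1(P_\infty)$. The intrinsic metric is comparable to the Euclidean one, and balls of radius $R$ have measure comparable to $R^N$. For small $R$, the weak Poincaré inequality follows from Lipschitz charts. For other $R$, extend into each hole from a surrounding shell and use the inequality on $Z_\infty$.

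Harnack's inequality gives $\gamma>0$ such that $\operatorname{osc}_{Q_R}w\le C(R/R')^\gamma\|w\|_\infty$ for backward parabolic cylinders $Q_R$ and all $R'>R$. Letting $R'\to\infty$ shows that $w$ is constant.

By Lemma 7 with $U=0$, the convergence of $w_i$ is uniform near the chosen sphere on bounded time intervals. Apply Lemma 7 again, now with the constant $U=w+c$. The seminorm of $\tilde v_i$ tends to zero. This contradiction proves (14).

For small $\varepsilon$, the set $\mathcal K$ is nonempty, convex and compact, and $v\mapsto\tilde v|_\Sigma$ maps it into itself. Continuity follows from compactness and uniqueness, as in Section 3. A fixed point is a classical solution of (P). By (13) and (14), $\sup_t\|h\|_{2+\alpha}\to0$. Lemma 8 gives uniqueness.

### Step 3. The limit

Let $\mathbf 1_\varepsilon$ be the indicator of the pore space. The rescaled grains are uniformly $C^2$-close to balls. By Lemma 5, we can therefore extend $w_\varepsilon=u_\varepsilon-c$ into them so that it is bounded in $L^\infty\cap L^2(H^1(\Omega))$. In $H^1(\Omega)'$ we have

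$$\partial_t(\mathbf 1_\varepsilon w_\varepsilon)-\operatorname{div}(\mathbf 1_\varepsilon\nabla w_\varepsilon)=\mathbf 1_\varepsilon g,\qquad\langle\partial_t\mathbf 1_\varepsilon,\xi\rangle=-\int_{\Gamma_\varepsilon(t)}V\xi.\tag{15}$$

Both time derivatives are bounded in $L^2(H^1(\Omega)')$; for the second, use $|V|\le C\varepsilon$ and (6).

Along a subsequence, $w_\varepsilon\rightharpoonup w$ in $L^2(H^1)$. By the Aubin–Lions lemma, we may also assume that $\mathbf 1_\varepsilon$ and $\mathbf 1_\varepsilon w_\varepsilon$ converge strongly in $L^2(H^1(\Omega)')$. Call the first limit $\bar\theta$. Pairing with smooth multiples of $w_\varepsilon$ shows that $\mathbf 1_\varepsilon w_\varepsilon\rightharpoonup\bar\theta w$ and $\mathbf 1_\varepsilon w_\varepsilon^2\rightharpoonup\bar\theta w^2$. Hence $\iint\mathbf 1_\varepsilon(w_\varepsilon-w)^2\to0$.

The cellwise inequality $\|\xi\|_2\le C\|\mathbf 1_\varepsilon\xi\|_2+C\varepsilon\|\nabla\xi\|_2$ now gives $w_\varepsilon\to w$ in $L^2$. Put $u=w+c$. By the cellwise trace and Poincaré inequalities, the step function $(v_k)$ differs from $w_\varepsilon+c$ by $O(\varepsilon)$ in $L^2$. Gronwall's inequality gives $(r_k)\to r$ in $C([0,T];L^2)$, where $\partial_tr=F(u,r)$ and $r(0)=r^0$.

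Since $h\to0$ uniformly, $\mathbf 1_\varepsilon$ converges strongly in the two-scale sense to $\mathbf 1_{\{d(y)>r(t,x)\}}$. In particular, $\bar\theta=\theta(r)$. By two-scale compactness [A], along a subsequence $\nabla w_\varepsilon$ two-scale converges to $\nabla w+\nabla_yw_1$ for some periodic $w_1$.

Testing (15) with $\varepsilon\xi(t,x,x/\varepsilon)$ gives the cell problem for $w_1$ on $\{d>r\}$. Therefore $\mathbf 1_\varepsilon\nabla w_\varepsilon\rightharpoonup A(r)\nabla u$. Testing with $\xi(t,x)$ gives (2), with the no-flux condition and the initial value $\theta(r^0)(u^0-c)$ for $\theta(r)(u-c)$. ∎
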